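# A short deterministic proof of Larsen's independence theorem for asymptotic bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen proved that three properties of an asymptotic basis of order 2 are independent: having a representation function that tends to infinity, being a union of two disjoint bases, and containing a minimal basis. His proof uses a randomized inductive construction. We give a short, self-contained proof with no probability or density estimates. All eight examples are obtained by adding a few elements to one set given by a closed formula, with a separate rule for each property.

## 1. Introduction

For a set $A$ of positive integers, let $r_A(n)$ be the number of representations $n=u+v$ with $u,v\in A$ and $u\le v$. We call $A$ a *basis* (an asymptotic basis of order 2) if $r_A(n)\ge1$ for all large $n$. A basis is *minimal* if no proper subset of it is a basis. Consider three properties of a basis $A$.

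- **(P1)** $r_A(n)\to\infty$ as $n\to\infty$.
- **(P2)** $A$ is the union of two disjoint bases.
- **(P3)** $A$ contains a minimal basis.

**Theorem** (Larsen [4, Theorem 1]). *For each of the eight ways of prescribing which of (P1), (P2), (P3) hold and which fail, there is a basis with that behaviour.*

### Previous work

Erdős and Nathanson [1, 2] showed that (P2) and (P3) hold if $r_A(n)>c\log n$ for all large $n$, where $c>1/\log(4/3)$. In [3] they constructed, for each fixed $t$, a basis that fails (P3) although $r_A(n)\ge t$ for all large $n$. D. Larsen and M. Larsen [5] improved this to $r_A(n)>\varepsilon\log n$ for some $\varepsilon>0$. The Theorem gives negative answers to three questions of Erdős and Nathanson: whether (P1) implies (P2), whether (P1) implies (P3), and whether (P2) implies (P3).

As far as I know, the proof in [4] is the only previous proof of the full Theorem. It builds two sets inductively from a random partition of the integers and an abstract selection mechanism. Two Chernoff-bound lemmas, a covering of each scale by eight sumsets, and the Borel–Cantelli lemma give linearly many representations of every large integer outside a lacunary sequence. The decomposable and indecomposable cases are then treated separately, using bounds on the number of elements a subbasis can omit from an interval.

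### What is new

The contribution of this paper is a simpler proof. There are three simplifications.

1. **A formula replaces the random construction.** One explicit set $W$ and one colouring modulo 8 serve all eight cases. The only additive estimate is Lemma 1, which is proved by writing down the representations.
2. **No growth rates are needed.** We use only that the number of representations tends to infinity away from the powers of 8. We never estimate the size of a subbasis or of its complement.
3. **The three properties are controlled separately.** Each has its own rule, and one verification covers all eight cases.

Several ideas are borrowed. Controlling subbases through the representations of a lacunary sequence is due to Erdős and Nathanson [3]. From [4] we take the reflection of non-elements to create representations near that sequence. The rules (T2) and (T4) below are also modelled on [4], and (T3) is a variant of a device in [5]. No result from these papers is used in the proof.

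## 2. An explicit set

All intervals are intervals of integers. Call a positive integer *ordinary* if it is not a power of 8.

Colour an integer *red* if it is congruent to $0,\pm1$ or $4$ modulo 8, and *blue* if it is congruent to $\pm2$ or $\pm3$. Call a representation red or blue if both summands have that colour. We need two facts.

**(a)** For $k\ge1$, the integers $x$ and $8^k-x$ have the same colour.

**(b)** Every residue modulo 8 is a sum of two red residues, and also a sum of two blue residues.

Fact (a) holds because both colours are closed under negation. For the same reason, (b) follows from this table.

| residue | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| red | $0+0$ | $0+1$ | $1+1$ | $4+7$ | $0+4$ |
| blue | $2+6$ | $3+6$ | $5+5$ | $5+6$ | $2+2$ |

For $k\ge1$, define an interval $I_k$ and a *hole* $h_k\in I_k$ by
$$I_k=(8^k,\;4\cdot8^k),\qquad h_k=2\cdot8^k+k.$$
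Remove the holes from the intervals and add their reflections:
$$W=\bigcup_{k\ge1}\bigl(I_k\setminus\{h_k\}\bigr)\ \cup\ \{\,8^k-h_j:\ 1\le j<k\,\}.$$

**Lemma 1.** *Let $m\ge1$. Every sufficiently large ordinary $n$ has at least $m$ red and at least $m$ blue representations $n=u+v$ with $u,v\in W$ and $m\le u<v$.*

*Proof.* Put $t=8(m+1)$. It suffices to find an index $k$ and $t$ representations
$$n=u+v,\qquad m\le u<v,\qquad u,v\in W\cup\{h_k\},$$
in which $u$ takes each residue modulo 8 exactly $m+1$ times. Indeed, by (b) at least $m+1$ of them are red and at least $m+1$ are blue, and at most one involves $h_k$.

Fix a block $J\subset W$ of $t$ consecutive integers, all at least $m$. Fix an integer $L$ greater than both $2t$ and $\max J$. Let $n$ be ordinary and large in terms of $L$. Then one of the following cases holds for some large $k$.

*Case 1: $n=8^k+d$ with $0<|d|<L$.* Take
$$u=h_j+d,\qquad v=8^k-h_j\qquad(k-t\le j<k).$$
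Since $j$ is large and $d\ne0$, we have $u\in I_j\setminus\{h_j\}$. Also $v\in W$, $u<8^k/2<v$, and $u\equiv j+d\pmod 8$.

*Case 2: $8^k+L\le n\le4\cdot8^k$.* Let $u$ run through $J$. Then $v=n-u\in I_k$.

*Case 3: $4\cdot8^k<n\le8^{k+1}-L$.* Let $u$ run through the $t$ integers in $[n/2-t,\,n/2)$. Then $8^k<u<v\le n/2+t<4\cdot8^k$, so $u,v\in I_k$. ∎

The next lemma lets us prescribe the representations of the powers of 8.

**Lemma 2.** *Let $k_0\ge1$, and let $F_k\subset[1,8^k/2)$ for each $k\ge k_0$. Put*
$$A=W\cup\bigcup_{k\ge k_0}(8^k-F_k),$$
*and suppose that every $F_k$ is contained in $A$. Then for $k\ge k_0$, the representations of $8^k$ in $A$ are exactly $f+(8^k-f)$ with $f\in F_k$.*

*Proof.* The gaps $G_k=[8^k/2,\,8^k]$ are disjoint from each other and from all the intervals $I_j$. The numbers $8^k-h_j$ with $j<k$, and $8^k-f$ with $f\in F_k$, lie in $G_k$. Hence they are the only elements of $A$ in $G_k$, and no hole belongs to $A$.

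The larger summand in a representation of $8^k$ lies in $G_k$. It cannot be $8^k-h_j$, since $h_j\notin A$. So it is $8^k-f$ for some $f\in F_k$. Conversely, each $f\in F_k$ gives a representation because $F_k\subset A$. ∎

## 3. Proof of the Theorem

### The construction

For each large ordinary $n$, say $n\ge n_0$, let $m(n)\ge 1$ be the largest $m$ for which $n$ has the representations described in Lemma 1. That lemma says that $m(n)\to\infty$.

Fix $m(n)$ red and $m(n)$ blue representations of this kind, and call them the *chosen pairs* of $n$. Distinct pairs with the same sum are disjoint. So the union $X_n$ of the red pairs and the union $Y_n$ of the blue pairs satisfy
$$|X_n|=|Y_n|=2m(n),\qquad X_n\cup Y_n\subset W\cap[m(n),\,n].$$

Decide which of (P1), (P2), (P3) are to hold. Start with $A=W$, and run one *round* for each ordinary $n\ge n_0$, in increasing order. In round $n$, list the following finitely many sets, called *tests*.

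| Rule | Used if | Tests listed in round $n$ |
|---|---|---|
| (T1) | (P1) is to fail | the set $\{\min X_n,\ \min Y_n\}$ |
| (T2) | (P2) is to fail | every subset of $X_n$ of size $m(n)$ |
| (T3) | (P3) is to fail | every set consisting of one element from each chosen pair of $n$ |
| (T4) | (P3) is to hold | $\{a\}\cup Y_n$, for every red $a\le n$ that is in $A$ at the start of the round |

Number the tests $F_{n_0},F_{n_0+1},\dots$ in the order they are listed, allowing repetitions. When $F_k$ is listed, add the set $8^k-F_k$ to $A$. From now on $A$ denotes the resulting set after all rounds.

Every test is contained in $A$. Every round lists at least one test, by (T3) or (T4), and of any two consecutive positive integers at least one is ordinary. So $F_k$ comes from a round $n\le2k$, and
$$F_k\subset[1,2k]\subset[1,8^k/2).$$
Thus Lemma 2 applies. It shows that $r_A(8^k)=|F_k|$ for $k\ge n_0$, and that
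$$\text{if } D\subset A \text{ and } 8^k\in D+D,\text{ then } D \text{ meets } F_k. \tag{$*$}$$
In particular, every basis contained in $A$ meets $F_k$ for all large $k$.

Let $R$ and $B$ be the sets of red and blue elements of $A$. By Lemma 1, both $R+R$ and $B+B$ contain every large ordinary integer. Every test $F_k$ contains a red element $f$, and then $8^k=f+(8^k-f)\in R+R$ by (a). Hence **$R$ is a basis, and so is $A$.** In the same way, $B$ is a basis if every test contains a blue element.

It remains to check that each property holds or fails as prescribed.

### Property (P1)

If (T1) is used, then $r_A(8^k)=2$ for infinitely many $k$, so (P1) fails.

Otherwise every test in round $n$ has at least $m(n)$ elements, so $r_A(8^k)\to\infty$. By Lemma 1, $r_A(n)\to\infty$ along the ordinary integers as well. So (P1) holds.

### Property (P2)

Suppose (T2) is used, and split $A$ into two disjoint parts. In each round $n$, one part contains at least half of $X_n$, so the other part misses a test of that round. Hence one of the parts misses $F_k$ for infinitely many $k$, and by $(*)$ it is not a basis. So (P2) fails.

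Otherwise every test contains a blue element. Then $A$ is the union of the disjoint bases $R$ and $B$, so (P2) holds.

### Property (P3)

Suppose (T4) is used, and let $a\in R$. Every sufficiently late round lists the test $\{a\}\cup Y_n$, which is disjoint from $R\setminus\{a\}$. By $(*)$, the set $R\setminus\{a\}$ is not a basis. Thus $R$ is a minimal basis, and (P3) holds.

Suppose instead that (T3) is used. Let $D\subset A$ be any basis, and obtain $D'$ by deleting one element of $D$. We show that $D'$ is still a basis.

Since (T4) is not used, all tests in round $n$ lie in $X_n\cup Y_n$, so $\min F_k\to\infty$. By Lemma 2, the deleted element takes part in no representation of $8^k$ once $k$ is large. Hence $8^k\in D'+D'$ for all large $k$. By $(*)$, the set $D'$ meets every test in every sufficiently late round.

Now let $n$ be large and ordinary. If $D'$ contained none of the chosen pairs of $n$, we could pick from each pair an element outside $D'$. By (T3), these elements would form a test of round $n$ disjoint from $D'$, a contradiction. Therefore $n\in D'+D'$.

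So $D'$ is a basis, and $D$ is not minimal. Hence (P3) fails. This completes the proof of the Theorem. ∎

## 4. Remarks

1. Since $|F_k|\le2k$, each example has only $O((\log x)^2)$ elements up to $x$ outside the common set $W$. When (P2) holds, the decomposition is given by residues modulo 8. When (P3) holds, the elements congruent to $0,\pm1,4$ modulo 8 form a minimal basis.

2. The auxiliary construction in [4] gives linearly many representations outside a lacunary sequence. That estimate is not part of the Theorem, and our proof neither needs nor gives it.
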